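\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Non-resonant wave equations with a single weight]
{Non-resonant first order wave equations:\\ global existence with a single weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pusateri and Shatah on global existence,
$t^{-1}$ decay and scattering for small solutions of non-resonant quadratic wave
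equations in three dimensions. Only one weight is propagated. The sharp decay comes
from a bound on the volume of the intersection of two spherical shells.
\end{abstract}

\maketitle

\section{Introduction}

In three space dimensions, the fate of small solutions of a quadratic wave equation
depends on the structure of the nonlinearity. For differential nonlinearities the
classical sufficient condition for global existence is the null condition.
Pusateri and Shatah \cite{PS} found a counterpart on the Fourier side. It applies to
the nonlocal first order equation
\begin{equation}\tag{W}\label{W}
\left\{
\begin{array}{l}
\partial_t u-i\Lambda u=Q:=T_{q_{++}}(u,u)+T_{q_{-+}}(\bar u,u)+T_{q_{--}}(\bar u,\bar u),\\[3pt]
u(1,x)=u_0(x),
\end{array}
\right.
\end{equation}
on $[1,\infty)\times\R^3$, where $\Lambda=|\nabla|$ and
\[
T_m(v,w)=\F^{-1}\int m(\xi,\eta)\,\hat v(\eta)\,\hat w(\xi-\eta)\,d\eta .
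\]

Their condition comes from the space-time resonance method of Germain, Masmoudi and
Shatah \cite{GMS}. It asks that each symbol be the sum of a part that can be
integrated by parts in time and a part that can be integrated by parts in frequency.
Our purpose is to give a simpler proof of their main result, in the following form.

\begin{theo}\label{main}
Let $N=25$, and let \eqref{W} be non-resonant (Definition \ref{defnr}). If
\begin{equation}\label{data}
\|u_0\|_{H^N}+\|xu_0\|_{L^2}+\|\Lambda|x|^2u_0\|_{L^2}\le\e
\end{equation}
with $\e$ sufficiently small, then \eqref{W} has a unique solution
$u\in C([1,\infty);H^2)$. There is $f_\infty\in H^2$ such that, for all $t\ge1$,
\[
\|u(t)\|_{L^\infty}\lesssim\frac{\e}{t},\qquad
\|u(t)-e^{it\Lambda}f_\infty\|_{H^2}\lesssim\frac{\e^2}{\sqrt t}.
\]
\end{theo}

This contains \cite[Theorem 1.1]{PS}: as we check in Section \ref{secres}, our
assumptions on the symbols and on the data follow from theirs.

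The proof in \cite{PS} obtains the decay from bounds on two weights of the profile
$f=e^{-it\Lambda}u$. The second weighted norm is allowed to grow like $t$. For this
reason the profile is decomposed, the pieces are substituted back into the equation,
frequency space is partitioned by angle, and weighted bounds are proved for quadratic,
cubic and quartic terms. Here we bound only $xf$, and get the decay directly from
Duhamel's formula. None of those steps is then needed, and all three interactions are
treated at once. The tools are Plancherel's theorem and the inequalities of H\"older,
Hardy and Bernstein. We use no estimate from \cite{PS} and no multilinear multiplier
theorem.

\subsection{Background}
John \cite{J2} showed that small solutions of quadratic wave equations in $\R^{1+3}$
can blow up, and John and Klainerman \cite{JK} proved almost global existence.
Global existence under the null condition is due to Klainerman \cite{K} and
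Christodoulou \cite{C}. Later proofs use fewer symmetries or weaker assumptions on the
data; see Katayama and Kubo \cite{KK}, Hidano and Yokoyama \cite{HY}, and Zhang and
Zhou \cite{ZZ}. These works concern differential nonlinearities. For the class
\eqref{W}, the only earlier proof we know is that of \cite{PS}, which is also
described in \cite{P}. Deng and Pusateri \cite{DP} later applied the resonance method
under the weak null condition.

Several of our ingredients are borrowed. The integrations by parts in time and in
frequency are those of \cite{Sh,GMS,PS}. Pairing one slowly growing weighted norm with
a sharp pointwise bound is familiar from the cubic Schr\"odinger equation
\cite{HN,KP}. The concentration of $u$ near the light cone is a half-wave version of
an inequality of Klainerman and Sideris \cite{KS}. The bilinear estimates rest on a
Fourier expansion of the symbol in the manner of Coifman and Meyer \cite{CM}, combined
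with translation invariance as in Tao \cite{T}. The idea that a Besov norm should
remove a technical hypothesis on the symbols is already mentioned in \cite{PS}.

Our decay argument is closest to the work of Anderson \cite{A} and of Anderson and
Zbarsky \cite{AZ}. They treat anisotropic systems and null forms with variable
coefficients, by testing the solution against a smoothed fundamental solution,
measuring intersections of light cones, and interpolating with high Sobolev norms.
The coordinates we use for such intersections go back at least to John \cite{J1}.
Intersections of thickened spheres also underlie the bilinear estimates of Selberg
\cite{Se}. What we add is the observation that a fixed-time estimate of this kind
needs only one weight, and that the whole nonlinearity of \eqref{W} can be brought to
a form to which it applies.

\subsection{Notations}
We write $\jb x=(1+|x|^2)^{1/2}$, $\|\cdot\|_p=\|\cdot\|_{L^p}$, $w_+=w$ and
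$w_-=\bar w$, and we omit powers of $2\pi$. Implicit constants may depend on the
symbols, but not on $\e$, on time, or on dyadic parameters. Throughout,
\[
N=25,\qquad \delta=\tfrac1{100},\qquad \lambda=2^k,\qquad
\zeta=\xi-\eta,\qquad \rho=|\xi|+|\eta|+|\zeta|.
\]
Let $P_k$, $k\in\mathbb Z$, be Littlewood--Paley projections with symbols
$\psi(2^{-k}\xi)$, where $\psi$ is real, radial, smooth and supported in
$\{1/2\le|\xi|\le2\}$. Set $\tilde P_k=P_{k-1}+P_k+P_{k+1}$, and let
$K_k(\tau,\cdot)$ be the convolution kernel of $e^{i\tau\Lambda}P_k$. We use the norms
\[
\|w\|_B=\sum_{k}\|P_kw\|_\infty,\quad
\|w\|_Y=\|w\|_{H^N}+\|xw\|_2,\quad
\|w\|_Z=\|w\|_{H^N}+\|\Lambda^{-1}w\|_2 .
\]
For $w\in L^2$, Bernstein's inequality and Hardy's inequality (applied to $\hat w$) give
\begin{equation}\label{emb}
\|w\|_\infty\le\|w\|_B\lesssim\|\Lambda w\|_{H^1}\le\|w\|_{H^2},\qquad
\|\Lambda^{-1}w\|_2\lesssim\|xw\|_2 .
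\end{equation}
Finally, with $R$ the Fourier multiplier with symbol $\xi/|\xi|$,
\[
\cL=\partial_t-i\Lambda,\qquad J=e^{it\Lambda}\,x\,e^{-it\Lambda}=x+tR .
\]

\section{Resonances and non-resonant symbols}\label{secres}

\subsection{The phases}
For a pair of signs $\s=(\s_1,\s_2)$, put
$T^\s_m(w_1,w_2)=T_m((w_1)_{\s_1},(w_2)_{\s_2})$, so that
$Q=\sum_\s T^\s_{q_\s}(u,u)$. If $w_i=e^{it\Lambda}g_i$, then
\begin{equation}\label{profile}
\F\big[e^{-it\Lambda}T^\s_m(w_1,w_2)\big](\xi)
=\int e^{it\phi}\,m\;\widehat{(g_1)_{\s_1}}(\eta)\;\widehat{(g_2)_{\s_2}}(\zeta)\,d\eta,
\end{equation}
where
\[
\phi=\phi_\s=-|\xi|+\s_1|\eta|+\s_2|\zeta| .
\]
Time resonances are the zeros of $\phi$, and space resonances are the zeros of
$\nabla_\eta\phi$. We shall not need the shape of these sets. Apart from symbol
bounds, the proof uses only Euler's identity
\begin{equation}\label{euler}
\phi=\xi\cdot\nabla_\xi\phi+\eta\cdot\nabla_\eta\phi .
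\end{equation}

\subsection{Non-resonant bilinear forms}
Our symbols obey one rule: a derivative taken with one of the three frequencies fixed
costs the inverse of the smaller of the other two. The gradients with $\xi$, $\eta$,
$\zeta$ fixed are, respectively,
\[
D_1=\nabla_\eta,\qquad D_2=\nabla_\xi,\qquad D_3=\nabla_\xi+\nabla_\eta,
\]
and we set $d_1=\min(|\eta|,|\zeta|)$, $d_2=\min(|\xi|,|\zeta|)$,
$d_3=\min(|\xi|,|\eta|)$.

\begin{defin}
Let $\mu(\xi,\eta)>0$. The class $S(\mu)$ consists of the functions $m$ that are smooth
where $\xi,\eta,\zeta\neq0$ and satisfy, for all multi-indices,
\[
|D_1^\alpha D_2^\beta D_3^\gamma m|\le C_{\alpha\beta\gamma}\;\mu\;
d_1^{-|\alpha|}d_2^{-|\beta|}d_3^{-|\gamma|}.
\]
We call $\mu$ \emph{admissible} if $\mu\in S(\mu)$. Vector-valued symbols are treated
componentwise.
\end{defin}

The following facts are immediate from the Leibniz and chain rules.
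We have $S(\mu)S(\mu')\subset S(\mu\mu')$. Sums, products and reciprocals of admissible
functions are admissible. For $\theta\in\{\xi,\eta,\zeta\}$, the functions $|\theta|$
and $\jb\theta$ are admissible, and $\theta/|\theta|\in S(1)$. In particular
\[
\phi\in S(\rho),\qquad \nabla_\xi\phi,\ \nabla_\eta\phi\in S(1),\qquad
\nabla_\xi\nabla_\eta\phi\in S(1/|\zeta|).
\]
If $m\in S(\mu)$, then
\begin{equation}\label{deriv}
\nabla_\eta m=m'\Big(\frac1{|\eta|}+\frac1{|\zeta|}\Big),\qquad
\nabla_\xi m=m''\Big(\frac1{|\xi|}+\frac1{|\zeta|}\Big),\qquad m',m''\in S(\mu).
\end{equation}
The class $S(1)$ is invariant under $\eta\leftrightarrow\zeta$, so the two arguments of
$T_m$ can be exchanged. We do this without comment.

\begin{defin}\label{defnr}
A symbol $q$ is \emph{$\s$-non-resonant} if
\begin{equation}\label{nr}
q=a\,\phi_\s+b\cdot\nabla_\eta\phi_\s,\qquad a\in S(1/\rho),\quad b\in S(1).
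\end{equation}
Equation \eqref{W} is \emph{non-resonant} if each $q_\s$ is $\s$-non-resonant.
\end{defin}

\begin{lem}\label{lemsym}
Let $q$ be $\s$-non-resonant. Then $q\in S(1)$, and:
\begin{enumerate}
\item[(i)] $q\nabla_\xi\phi$ is $\s$-non-resonant;
\item[(ii)] $\nabla_\xi q=q'/|\xi|+m/|\zeta|$, where $q'$ is $\s$-non-resonant and
$m\in S(1)$;
\item[(iii)] $q=|\xi|\,a'+b'\cdot\nabla_\eta\phi$, where $a'\in S(1/\rho)$ and
$b'\in S(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The form \eqref{nr} is preserved under multiplication by $S(1)$, which gives (i).
For (ii), differentiate \eqref{nr}. By \eqref{deriv}, the terms in which the derivative
falls on $a$ or $b$ add up to $q'(1/|\xi|+1/|\zeta|)$ with $q'$ non-resonant. The other
terms, $a\nabla_\xi\phi$ and $b\cdot\nabla_\xi\nabla_\eta\phi$, lie in $S(1/|\zeta|)$.
For (iii), use \eqref{euler} and take $a'=a\,\frac{\xi}{|\xi|}\cdot\nabla_\xi\phi$ and
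$b'=b+a\eta$.
\end{proof}

\subsection{Examples and comparison with \cite{PS}}
In \cite[Definition 2.2]{PS} the symbols have the form \eqref{nr} with
$a\in\mathcal B_{-1}$ and $b\in\mathcal B_0$, subject to two further restrictions that
we do not need. A symbol in $\mathcal B_s$ is homogeneous of degree $s$ and smooth where
$\xi,\eta,\zeta\ne0$. Moreover, for any labeling $\xi_1,\xi_2,\xi_3$ of the three
frequencies, it is a smooth function of $(|\xi_1|,\xi_1/|\xi_1|,\xi_2)$ in the region
$|\xi_1|\ll|\xi_2|\sim1$. In that region a derivative with $\xi_1$ fixed costs $O(1)$,
and any other derivative costs $O(1/|\xi_1|)$. By compactness and homogeneity,
$\mathcal B_s\subset S(\rho^s)$. So Definition \ref{defnr} covers all the equations in
\cite[Theorem 1.1]{PS}.

The estimates in \cite{PS} are written for the model symbol $\phi_{-+}/|\eta|$, whose
coefficient $1/|\eta|$ is more singular than $1/\rho$. Such symbols are covered as well.
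Suppose that $a\in S(1/|\eta|+1/|\zeta|)$ and $a\phi\in S(1)$. Put
$\tilde\phi=\phi+2|\xi|$ and $\Theta=\phi^2+\tilde\phi^2+|\eta||\zeta|$. Then
$\Theta\in S(\rho^2)$ and $\Theta\ge2|\xi|^2+|\eta||\zeta|\gtrsim\rho^2$. Since
$\phi\tilde\phi=\s_1\s_2|\eta||\zeta|\,|\nabla_\eta\phi|^2$, we have
\[
a\phi=\frac{(a\phi)\phi+a|\eta||\zeta|}{\Theta}\;\phi
+\frac{\s_1\s_2\,a|\eta||\zeta|\,\tilde\phi\,\nabla_\eta\phi}{\Theta}\cdot\nabla_\eta\phi .
\]
This is of the form \eqref{nr}, because $a|\eta||\zeta|\in S(\rho)$.

\subsection{The initial data}
The assumption in \cite{PS} is
$\|xu_0\|_{H^2}+\|\Lambda x^2u_0\|_{H^1}+\|u_0\|_{H^N}\le\e$ with $N$ large, which
implies \eqref{data}. We use the last term of \eqref{data} only once, to show that the
free solution obeys $\|e^{i(t-1)\Lambda}u_0\|_B\lesssim\e/t$. It can be replaced by any
assumption that gives this bound.

\section{Outline of the proof}\label{secout}

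There are two points to settle.

\smallskip\noindent
$a)$ \emph{The weighted bound.} Applying $x$ to the equation for the profile brings down
the factor $t\nabla_\xi\phi$. By Lemma \ref{lemsym}(i) the resulting symbol is again
non-resonant, so the lost power of $t$ can be recovered. This gives
$\|xf\|_2\lesssim t^\delta$, provided $u$ decays at the sharp rate.

\smallskip\noindent
$b)$ \emph{The sharp rate.} After a normal form, the nonlinearity at time $s$ is a sum of
terms $s^{-1}T_m(v,u_\pm)$ with $\|v\|_2\lesssim s^\delta$. The $L^1\to L^\infty$
estimate then misses the rate $t^{-1}$ by about $t^\delta$. However, $u(s)$ is
concentrated near the sphere $|y|=s$, while the kernel of $e^{i(t-s)\Lambda}$ is
concentrated near a sphere $|x-y|=t-s$. Unless $s$ is close to $t/2$, these two shells
have a small intersection. This gains a factor $s^{-1/6}$, which is more than enough.

\subsection{Two identities}
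The bilinear estimates quoted from here on are proved in Appendix \ref{app}, which is
independent of Sections \ref{secout}--\ref{secinf}.

\begin{lem}
Let $w_1,w_2\in Y$, $q,b\in S(1)$ and $t\ge0$. Then
\begin{align}
JT^\s_q(w_1,w_2)&=-t\,T^\s_{q\nabla_\xi\phi}(w_1,w_2)+iT^\s_{\nabla_\xi q}(w_1,w_2)
+T^\s_q(w_1,Jw_2),\label{idxi}\\
t\,T^\s_{b\cdot\nabla_\eta\phi}(w_1,w_2)&=T^\s_b(Jw_1,w_2)-T^\s_b(w_1,Jw_2)
+iT^\s_{\operatorname{div}_\eta b}(w_1,w_2).\label{ideta}
\end{align}
For fixed $t$, each term on the right is bounded from $Y\times Y$ to $L^2$.
\end{lem}

\begin{proof}
By \eqref{deriv}, the terms with a differentiated symbol are sums of
$\Lambda^{-1}T^\s_m(w_1,w_2)$, $T^\s_m(\Lambda^{-1}w_1,w_2)$ and
$T^\s_m(w_1,\Lambda^{-1}w_2)$ with $m\in S(1)$. So boundedness follows from
\eqref{bil}, \eqref{billow} and \eqref{emb}.

Functions with Fourier transform in $C_c^\infty(\R^3\setminus\{0\})$ are dense in $Y$,
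by Hardy's inequality. We may therefore assume that $w_1,w_2$ are of this kind. Then
\eqref{profile} is bounded, and smooth for $\xi\neq0$. Applying $i\nabla_\xi$ to it gives
\eqref{idxi}; boundedness ensures that the origin does not contribute to the
distributional gradient. For \eqref{ideta}, write
$te^{it\phi}\nabla_\eta\phi=-i\nabla_\eta e^{it\phi}$ in \eqref{profile} and integrate by
parts.
\end{proof}

\subsection{Strategy and organization of the paper}
For a solution $u=e^{it\Lambda}f$ on $[1,T]$, define
\begin{equation}\label{X}
\|u\|_{X_T}=\sup_{1\le t\le T}\Big[t^{-\delta}\big(\|u\|_{H^N}+\|xf\|_2\big)
+\|u\|_{H^2}+t\|u\|_B\Big].
\end{equation}

\begin{pro}\label{apriori}
Assume \eqref{data}, and let $u$ solve \eqref{W} with $f\in C^1([1,T];Y)$. If
$M:=\|u\|_{X_T}\le1$, then $M\lesssim\e+M^2$, uniformly in $T$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{main}]
The group $e^{it\Lambda}$ is strongly continuous on $Y$, since
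$xe^{it\Lambda}=e^{it\Lambda}(x-tR)$. Each $T^\s_{q_\s}$ is bounded from $Y\times Y$ to
$Y$, by \eqref{tame} and by \eqref{idxi} with $t=0$. Hence
$\partial_tf=e^{-it\Lambda}Q$ is an ordinary differential equation in $Y$. It has a
solution $f\in C^1([1,T^*);Y)$, which continues as long as $\|f\|_Y$ stays bounded.

By \eqref{emb}, $\|u\|_{X_T}$ is continuous in $T$, and it is $O(\e)$ at $T=1$. For small
$\e$, Proposition \ref{apriori} and continuity give $\|u\|_{X_T}\lesssim\e$ for all
$T<T^*$. Thus $T^*=\infty$ and $\|u(t)\|_\infty\le\|u(t)\|_B\lesssim\e/t$.

Uniqueness in $C([1,\infty);H^2)$ follows from Gronwall's inequality in $L^2$, since
$\|T_q(v,w)\|_2\lesssim\|v\|_2\|w\|_{H^2}$ by \eqref{bil}. Scattering is proved at the
end of Section \ref{secen}.
\end{proof}

From now on $u$ and $M$ are as in Proposition \ref{apriori}. The rest of this section
splits the nonlinearity. The Sobolev norms in \eqref{X} are bounded in Section
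\ref{secen}, the weighted norm in Section \ref{secw}, and the $B$ norm in Section
\ref{secinf}.

\subsection{Consequences of the bound on the $X_T$ norm}

\begin{lem}
For $1\le t\le T$ and $j\in\mathbb Z$,
\begin{align}
\|u\|_Z+\|Ju\|_2&\lesssim Mt^\delta,\label{uZ}\\
\|\jb{|x|-t}P_ju\|_2&\lesssim Mt^\delta,\label{cone}\\
\textstyle\sum_j\|P_ju\|_\infty^{1/3}&\lesssim M^{1/3}\,t^{-(1-\delta)/3}.\label{third}
\end{align}
\end{lem}

\begin{proof}
The first bound follows from $\|Ju\|_2=\|xf\|_2$ and \eqref{emb}. For the second, let
$w=P_ju$. Since $J=x+tR$ and $R\cdot R=1$,
\[
(|x|^2-t^2)\,w=x\cdot Jw-t\,J\cdot Rw .
\]
Dividing by $|x|+t$ gives $\big||x|-t\big|\,|w|\le|Jw|+|J\cdot Rw|$. The symbols of $P_j$
and $RP_j$ are $O(1)$ and their gradients are $O(1/|\xi|)$. So the right side has $L^2$
norm $\lesssim\|xf\|_2+\|\Lambda^{-1}f\|_2\lesssim Mt^\delta$, which proves \eqref{cone}.

Finally, the bounds on $\|u\|_B$ and $\|u\|_{H^2}$ and Bernstein's inequality give
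\[
\|P_ju\|_\infty\lesssim M\min(t^{-1},2^{-|j|/2})\le Mt^{-(1-\delta)}2^{-\delta|j|/2},
\]
and \eqref{third} follows.
\end{proof}

\subsection{Splitting of the nonlinearity}
We call a \emph{remainder} any finite sum of terms
\begin{equation}\label{rem}
t^{-1}T_m(v,u_\pm),\qquad m\in S(1),\qquad \|v(t)\|_2\lesssim Mt^\delta,
\end{equation}
with $m$ independent of $t$. By \eqref{bil} and \eqref{billow}, every remainder $F$
satisfies
\begin{equation}\label{remL2}
\|F\|_2\lesssim M^2t^{-2+\delta},\qquad\|\Lambda^{-1}F\|_2\lesssim M^2t^{-1+\delta}.
\end{equation}

\begin{pro}\label{split}
Let $q=a\phi+b\cdot\nabla_\eta\phi$ be any $\s$-non-resonant symbol. Then
\begin{equation}\label{QZ}
\|T^\s_q(u,u)\|_Z\lesssim M^2t^{-1+\delta}.
\end{equation}
Moreover $T^\s_q(u,u)=\cL W+F$, where
\begin{equation}\label{WF}
W=-iT^\s_a(u,u),\qquad
F=T^\s_{b\cdot\nabla_\eta\phi}(u,u)+iT^\s_a(Q,u)+iT^\s_a(u,Q).
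\end{equation}
The function $F$ is a remainder, and
\begin{equation}\label{Wb}
\|W\|_{H^N}\lesssim M^2t^{-1+\delta},\qquad\|W\|_B\lesssim M^2t^{-1}.
\end{equation}
\end{pro}

\begin{proof}
First, $T^\s_{b\cdot\nabla_\eta\phi}(u,u)$ is a remainder for every $b\in S(1)$. Indeed,
by \eqref{ideta} and \eqref{deriv} it is a sum of terms \eqref{rem} with $v=(Ju)_\pm$ or
$v=\Lambda^{-1}u_\pm$, and \eqref{uZ} applies.

Next, \eqref{tame} and \eqref{uZ} give
\begin{equation}\label{quad}
\|T^\s_m(u,u)\|_{H^N}\lesssim\|u\|_Z\|u\|_B\lesssim M^2t^{-1+\delta}
\qquad\text{for all }m\in S(1+1/\rho).
\end{equation}
This proves the $H^N$ bounds in \eqref{QZ} and \eqref{Wb}. By Lemma \ref{lemsym}(iii),
\[
\Lambda^{-1}T^\s_q(u,u)=T^\s_{a'}(u,u)+\Lambda^{-1}T^\s_{b'\cdot\nabla_\eta\phi}(u,u).
\]
We bound the first term by \eqref{quad} and the second by \eqref{remL2}. This completes
the proof of \eqref{QZ}. In particular $\|Q\|_Z\lesssim M^2t^{-1+\delta}$.

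Differentiating \eqref{profile} in $t$ and using $\cL u=Q$, we find
\[
\cL T^\s_a(u,u)=iT^\s_{a\phi}(u,u)+T^\s_a(Q,u)+T^\s_a(u,Q),
\]
which gives the splitting \eqref{WF}. The term
$T^\s_a(Q,u)=t^{-1}T^\s_{|\eta|a}(t\Lambda^{-1}Q,u)$ is a remainder, because
$|\eta|a\in S(1)$ and $\|t\Lambda^{-1}Q\|_2\lesssim M^2t^\delta$. By symmetry so is
$T^\s_a(u,Q)$, and hence so is $F$. Finally, \eqref{bilB} gives
$\|W\|_B\lesssim\|u\|_{H^1}\|u\|_B\lesssim M^2t^{-1}$.
\end{proof}

From here on $W$ and $F$ denote the sums of the functions \eqref{WF} over the three
symbols $q_\s$. Thus $\cL(u-W)=F$, that is,
\begin{equation}\label{duh}
u(t)=W(t)+e^{i(t-1)\Lambda}\big(u_0-W(1)\big)+\int_1^te^{i(t-s)\Lambda}F(s)\,ds .
\end{equation}
In \eqref{WF} all symbols lie in $S(1+1/\rho)$, and all arguments have $Z$ norm
$\lesssim Mt^\delta$. So \eqref{tame} and \eqref{crude} give the rough bounds
\begin{equation}\label{Frough}
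\|F(s)\|_{H^N}\lesssim M^2s^{2\delta},\qquad
\|e^{i\tau\Lambda}P_kF(s)\|_\infty\lesssim
M^2\lambda^2\jb\lambda^{-N}s^{2\delta}\tau^{-1}\quad(\tau>0).
\end{equation}

\section{Energy estimates}\label{secen}

Since $\cL u=Q$, the bound \eqref{QZ} gives
\begin{equation}\label{resHN}
\|u(t)\|_{H^N}\lesssim\e+M^2\int_1^ts^{-1+\delta}\,ds\lesssim(\e+M^2)\,t^\delta .
\end{equation}
Interpolating between \eqref{remL2} and \eqref{Frough},
\[
\|F(s)\|_{H^2}\le\|F(s)\|_2^{23/25}\|F(s)\|_{H^N}^{2/25}\lesssim M^2s^{-3/2}.
\]
Together with \eqref{duh} and \eqref{Wb}, this yields
\begin{equation}\label{resH2}
\|u(t)\|_{H^2}\lesssim\e+M^2 .
\end{equation}

For the global solution these bounds hold for all times, with $M\lesssim\e$. Put
\[
f_\infty=e^{-i\Lambda}\big(u_0-W(1)\big)+\int_1^\infty e^{-is\Lambda}F(s)\,ds .
\]
Then \eqref{duh} and \eqref{Wb} give
$\|u(t)-e^{it\Lambda}f_\infty\|_{H^2}\lesssim\e^2t^{-1/2}$, which is the scattering
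statement.

\section{Weighted estimate}\label{secw}

By Lemma \ref{lemsym}(i) and Proposition \ref{split}, we can write
\[
\sum_\s T^\s_{q_\s\nabla_\xi\phi_\s}(u,u)=\cL W'+F',
\]
where $W'$ obeys \eqref{Wb} and $F'$ is a remainder. Now $\cL Ju=JQ$. We compute $JQ$ by
\eqref{idxi} and Lemma \ref{lemsym}(ii), and use $t\cL W'=\cL(tW')-W'$. The result is
\[
\cL(Ju+tW')=W'-tF'+\sum_\s\Big[i\Lambda^{-1}T^\s_{q'_\s}(u,u)
+iT^\s_{m_\s}(u,\Lambda^{-1}u)+T^\s_{q_\s}(u,Ju)\Big],
\]
with $q'_\s$ non-resonant and $m_\s\in S(1)$.

Each of the five terms on the right has $L^2$ norm $\lesssim M^2t^{-1+\delta}$. For the
first three this is \eqref{Wb}, \eqref{remL2} and \eqref{QZ}, respectively. For the last
two it follows from \eqref{bil} and \eqref{uZ}. Also $\|tW'\|_2\lesssim M^2t^\delta$, and
$Ju=(x+R)u_0$ at $t=1$. Integrating in time, we obtain
\begin{equation}\label{resw}
\|xf(t)\|_2=\|Ju(t)\|_2\lesssim(\e+M^2)\,t^\delta .
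\end{equation}

\section{$L^\infty$ estimate}\label{secinf}

\subsection{Intersection of two shells}

\begin{lem}\label{shell}
For $s,\tau\ge0$ with $s\ne\tau$, and all $x\in\R^3$,
\[
I:=\int_{\R^3}\jb{|y|-s}^{-4}\jb{|x-y|-\tau}^{-4}\,dy
\lesssim\frac{\jb s\jb\tau}{|s-\tau|}.
\]
\end{lem}

\begin{proof}
By continuity we may assume $x\neq0$. Use $r=|y|$, $r'=|x-y|$ and the angle around the
axis $\R x$ as coordinates. After integration in the angle, $dy$ becomes
$2\pi|x|^{-1}rr'\,dr\,dr'$, on a region where $|r-r'|\le|x|$. Put $p=r-s$ and
$p'=r'-\tau$. On this region
\[
r\le\jb s\jb p,\qquad r'\le\jb\tau\jb{p'},\qquad
|s-\tau|\le|x|+|p|+|p'|\lesssim\jb x\jb p\jb{p'} .
\]
Therefore
\[
|s-\tau|\,I\lesssim\jb s\jb\tau\,\frac{\jb x}{|x|}
\iint_{|r-r'|\le|x|}\jb p^{-2}\jb{p'}^{-2}\,dr\,dr' .
\]
The last integral is $\lesssim\min(1,|x|)$, which proves the lemma.
\end{proof}

\subsection{Dispersive estimate for remainders}

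\begin{lem}\label{key}
Let $F$ be a remainder, $1\le s\le T$, $\tau>0$ and $\tau\ne s$. Then
\begin{equation}\label{Fgood}
\|e^{i\tau\Lambda}P_kF(s)\|_\infty\lesssim
M^2\lambda^{3/2}\jb\lambda\;s^{-7/6+2\delta}\,\tau^{-5/6}\,|s-\tau|^{-1/6}.
\end{equation}
\end{lem}

\begin{proof}
Let $h(y)=\jb{\lambda(|y|-s)}$, and write $u=u(s)$. Since $|P_j\bar u|=|P_ju|$, the
estimate \eqref{bilK} and H\"older's inequality bound the left side of \eqref{Fgood} by a
constant times
\[
Ms^{-1+\delta}\;\sup_x\big\|K_k(\tau,x-\cdot)\,h^{-2/3}\big\|_6\;
\sum_j\big\|h^{2/3}P_ju\big\|_3 .
\]
By the kernel bound \eqref{ker} and Lemma \ref{shell}, rescaled by $\lambda$,
\[
\big\|K_k(\tau,x-\cdot)\,h^{-2/3}\big\|_6^6
\lesssim\frac{\lambda^{18}}{\jb{\lambda\tau}^6}\cdot
\frac{\jb{\lambda s}\jb{\lambda\tau}}{\lambda^4|s-\tau|}
\le\frac{\lambda^9\jb\lambda\,s}{\tau^5|s-\tau|}.
\]
Since $h\le\jb\lambda\jb{|y|-s}$, the bounds \eqref{cone} and \eqref{third} give
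\[
\sum_j\big\|h^{2/3}P_ju\big\|_3\le\sum_j\|hP_ju\|_2^{2/3}\|P_ju\|_\infty^{1/3}
\lesssim\jb\lambda^{2/3}Ms^{-1/3+\delta}.
\]
Multiplying these bounds gives \eqref{Fgood}.
\end{proof}

\subsection{The Duhamel integral}
We estimate the terms of \eqref{duh} in $B$, starting with the integral. Let
$\tau=t-s$. Take the geometric mean of \eqref{Fgood} and the second bound in
\eqref{Frough}, with exponents $9/10$ and $1/10$:
\[
\|e^{i\tau\Lambda}P_kF(s)\|_\infty\lesssim
M^2\,\frac{\lambda^{31/20}}{\jb\lambda^{32/20}}\;
s^{-21/20+2\delta}\,\tau^{-17/20}\,|s-\tau|^{-3/20}.
\]
This is summable in $k\in\mathbb Z$. Since $21/20-2\delta=1+3\delta$, we get
\[
\int_1^t\|e^{i(t-s)\Lambda}F(s)\|_B\,ds\lesssim
M^2\int_1^t\frac{ds}{s^{1+3\delta}\,(t-s)^{17/20}\,|t-2s|^{3/20}}\lesssim\frac{M^2}{t}.
\]
For the last step, note that where $s\le t/4$ the integrand is
$\lesssim t^{-1}s^{-1-3\delta}$. The range $s\ge t/4$ contributes $O(t^{-1-3\delta})$ by
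scaling, as both singularities are integrable.

\subsection{The remaining terms}
The term $W(t)$ is bounded by \eqref{Wb}. For the other two we use
\[
\lambda^3\jb{\lambda(t-1)}^{-1}\le t^{-1}\lambda^2\jb\lambda .
\]
With \eqref{crude}, this gives
\[
\|e^{i(t-1)\Lambda}W(1)\|_B\lesssim\frac{M^2}{t}\sum_k\lambda^2\jb\lambda^{1-N}
\lesssim\frac{M^2}{t}.
\]
As for the datum, the Leibniz rule in $\xi$, \eqref{emb} and \eqref{data} give
\[
\||x|^2\tilde P_ku_0\|_2\lesssim\lambda^{-1}
\big(\|\Lambda|x|^2u_0\|_2+\|xu_0\|_2+\|\Lambda^{-1}u_0\|_2\big)\lesssim\lambda^{-1}\e .
\]
The Cauchy--Schwarz inequality, on a ball of optimal radius and on its complement, shows
that $\|g\|_1\lesssim\|g\|_2^{1/4}\||x|^2g\|_2^{3/4}$. Hence
$\|\tilde P_ku_0\|_1\lesssim\e\lambda^{-3/4}\jb\lambda^{-N/4}$, and by \eqref{ker}
\[
\|e^{i(t-1)\Lambda}u_0\|_B\lesssim\frac1t\sum_k\lambda^2\jb\lambda\,\|\tilde P_ku_0\|_1
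\lesssim\frac\e t .
\]

We have shown that $t\|u(t)\|_B\lesssim\e+M^2$. Together with \eqref{resHN},
\eqref{resH2} and \eqref{resw}, this proves Proposition \ref{apriori}. \qed

\appendix

\section{Linear and bilinear estimates}\label{app}

\begin{lem}
For $\tau\ge0$,
\begin{equation}\label{ker}
|K_k(\tau,x)|\lesssim\lambda^3\jb{\lambda\tau}^{-1}\jb{\lambda(|x|-\tau)}^{-1}.
\end{equation}
\end{lem}

\begin{proof}
By scaling we may take $k=0$. In polar coordinates,
\[
K_0(\tau,x)=\frac{c}{|x|}\int_0^\infty e^{i\tau r}\sin(r|x|)\,r\psi(r)\,dr
=\frac{G(\tau+|x|)-G(\tau-|x|)}{|x|}
\]
for a Schwartz function $G$. Hence $|K_0|\lesssim\jb x^{-1}\jb{|x|-\tau}^{-2}$, where we
use the mean value theorem if $|x|\le1$. It remains to note that
$\jb\tau\lesssim\jb x\jb{|x|-\tau}$.
\end{proof}

\begin{theo}
Let $m\in S(1)$, $v,w\in L^2$ and $\tau\ge0$. Then
\begin{align}
\|T_m(v,w)\|_2&\lesssim\|v\|_2\|w\|_B,\label{bil}\\
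\|\Lambda^{-1}T_m(v,w)\|_2&\lesssim\|v\|_2\|w\|_{H^2},\label{billow}\\
\|e^{i\tau\Lambda}P_kT_m(v,w)\|_\infty&\lesssim
\|v\|_2\sum_j\sup_x\|K_k(\tau,x-\cdot)\,P_jw\|_2 .\label{bilK}
\end{align}
\end{theo}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Split
$m=m_1+m_2$ with $m_1=\chi(|\eta|/|\xi|)\,m$. Both pieces lie in $S(1)$.

On the support of $m_1$ we have $d_2\ge|\zeta|/3$. So, as a function of $(\eta,\zeta)$,
the symbol $m_1$ satisfies $|\partial_\zeta^\beta m_1|\lesssim|\zeta|^{-|\beta|}$. On the
support of $m_2$ we have $d_1\ge|\zeta|/2$ and $d_3=|\xi|$. So, as a function of
$(\xi,\zeta)$, the symbol $m_2$ satisfies
$|\partial_\xi^\alpha\partial_\zeta^\beta m_2|\lesssim|\xi|^{-|\alpha|}|\zeta|^{-|\beta|}$.

Fix $j$, multiply each piece by the symbol of $\tilde P_j$ in the variable $\zeta$, and
apply Fourier inversion in $\zeta$. Four integrations by parts show that, on the support
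of $\psi(2^{-j}\zeta)$,
\[
m=\int_{\R^3}\big[c_y(\eta)+c'_y(\xi)\big]e^{iy\cdot\zeta}\,d\nu_j(y),\qquad
d\nu_j=2^{3j}\jb{2^jy}^{-4}\,dy,
\]
where $|c_y|\lesssim1$ and $|\partial^\alpha c'_y(\xi)|\lesssim|\xi|^{-|\alpha|}$,
uniformly in $j$ and $y$. The mass of $\nu_j$ is finite and independent of $j$. With
$w_{j,y}=P_jw(\cdot+y)$, we conclude that
\begin{equation}\label{rep}
T_m(v,P_jw)=\int\Big[\big(c_y(D)v\big)\,w_{j,y}+c'_y(D)\big(v\,w_{j,y}\big)\Big]\,d\nu_j(y).
\end{equation}

By Plancherel's theorem, \eqref{rep} has $L^2$ norm $\lesssim\|v\|_2\|P_jw\|_\infty$.
Summing in $j$ gives \eqref{bil}.

For \eqref{billow}, note that $\|\Lambda^{-1}g\|_2\lesssim\|g\|_2+\|\hat g\|_\infty$,
since $|\xi|^{-2}$ is locally integrable. Now use \eqref{bil}, \eqref{emb}, and the
Cauchy--Schwarz bound $\|\F T_m(v,w)\|_\infty\lesssim\|v\|_2\|w\|_2$.

For \eqref{bilK}, apply $e^{i\tau\Lambda}P_k$ to \eqref{rep}. The operator
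$c'_y(D)\tilde P_k$ has a kernel with uniformly bounded $L^1$ norm. So $c'_y(D)$ can be
discarded when estimating in $L^\infty$. What remains are terms with $v'=v$ or
$v'=c_y(D)v$ of the form
\[
\big|e^{i\tau\Lambda}P_k(v'w_{j,y})(x)\big|
\le\|v'\|_2\,\|K_k(\tau,x+y-\cdot)\,P_jw\|_2 .
\]
Integrating in $y$ and summing in $j$ gives \eqref{bilK}.
\end{proof}

\begin{cor}
Let $m\in S(1+1/\rho)$, $a\in S(1/\rho)$, $w_1,w_2\in Z$ and $\tau\ge0$. Then
\begin{align}
\|T_m(w_1,w_2)\|_{H^N}&\lesssim\|w_1\|_Z\|w_2\|_B+\|w_1\|_B\|w_2\|_Z,\label{tame}\\
\|e^{i\tau\Lambda}P_kT_m(w_1,w_2)\|_\infty&\lesssim
\lambda^3\jb{\lambda\tau}^{-1}\jb\lambda^{-N}\|w_1\|_Z\|w_2\|_Z,\label{crude}\\
\|T_a(w_1,w_2)\|_B&\lesssim\|w_1\|_{H^1}\|w_2\|_B+\|w_1\|_B\|w_2\|_{H^1}.\label{bilB}
\end{align}
\end{cor}

\begin{proof}
Suppose that $\mu(\eta)+\mu(\zeta)$ is admissible and $n\in S(\mu(\eta)+\mu(\zeta))$.
Then $n'=n/(\mu(\eta)+\mu(\zeta))$ lies in $S(1)$, and
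\[
T_n(w_1,w_2)=T_{n'}(\mu(D)w_1,w_2)+T_{n'}(w_1,\mu(D)w_2).
\]

Take first $n=\jb\xi^Nm$ and $\mu(\theta)=|\theta|^{-1}+\jb\theta^N$, so that
$\|\mu(D)w\|_2\lesssim\|w\|_Z$. Then \eqref{bil} gives \eqref{tame}. For \eqref{crude},
apply \eqref{bilK} and \eqref{ker} to the same two terms, using
\[
\sum_j\sup_x\|K_k(\tau,x-\cdot)P_jw\|_2\le\|K_k(\tau)\|_\infty\sum_j\|P_jw\|_2
\lesssim\lambda^3\jb{\lambda\tau}^{-1}\|w\|_Z ,
\]
and note that the kernel of $\jb\Lambda^{-N}\tilde P_k$ has $L^1$ norm
$\lesssim\jb\lambda^{-N}$.

Take next $n=|\xi|\jb\xi a$ and $\mu(\theta)=\jb\theta$. Then \eqref{bil} bounds
$\|\Lambda T_a(w_1,w_2)\|_{H^1}$ by the right side of \eqref{bilB}, and \eqref{emb}
finishes the proof.
\end{proof}

\end{document}
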